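\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumptions}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\def\mG{\mathsf{G}}
\def\mV{\mathsf{V}}
\def\mE{\mathsf{E}}
\def\mv{\mathsf{v}}
\def\mw{\mathsf{w}}
\def\me{\mathsf{e}}
\def\Efun{\mathscr{E}}
\def\Lfun{\mathscr{L}}
\def\IT{\mathcal I^T}
\def\fa{\mathfrak a}
\def\R{\mathbb R}

\title[The discrete $p$-heat equation]{Elementary well-posedness theory\\ of the discrete $p$-heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mugnolo's theorem on well-posedness and finite approximation of the $p$-heat equation on infinite weighted graphs. Since the discrete $p$-Laplacian is weakly sequentially continuous, one can pass to the limit directly in a single Galerkin scheme, for Neumann and Dirichlet conditions alike. No use is made of subdifferentials, Minty's trick, nonlinear Dirichlet forms or interpolation. We conclude with examples showing that three details of the original statement have to be amended.
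\end{abstract}

\maketitle

\section{Introduction}

Difference operators on graphs have served as models of electric networks since Kirchhoff's work~\cite{Kir47}. If Ohm's law is replaced by a power law, the discrete Laplacian turns into the \emph{discrete $p$-Laplacian}
\[
\Lfun_p u(\mv)=\frac{1}{d(\mv)}\sum_{\mw\sim\mv}a(\mv,\mw)\,|u(\mv)-u(\mw)|^{p-2}\big(u(\mv)-u(\mw)\big),
\]
where $a$ and $d$ are weights on the edges and on the nodes. The underlying energy goes back to Nakamura and Yamasaki~\cite{NakYam76}. On an infinite graph this formula need not determine an evolution, since a condition at infinity may be required. Already for $p=2$ there are two natural choices, of Neumann and of Dirichlet type, cf.~\cite{HKLW12}.

The \emph{discrete $p$-heat equation}
\[
\dot\varphi=-\Lfun_p\varphi+f
\]
was studied on general weighted graphs by Mugnolo. His main result~\cite[Thm.~3.4]{Mug13} asserts that the Neumann and the Dirichlet problem are well-posed and governed by contraction semigroups, and that the Dirichlet solution is a limit of solutions on finite subgraphs, also in $\ell^q$-spaces. Three theories enter his proof. Well-posedness is obtained by identifying the operators as subdifferentials and applying the generation theorems in~\cite{Bre73}. The approximation comes from an abstract Galerkin theorem~\cite{Lio69,ChiFas10}. The $\ell^q$-bounds come from the invariance criteria of~\cite{Bar96,CipGri03}, an inequality with nine cases, and nonlinear interpolation. The later paper~\cite{HuaMug15} builds on these results.

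More direct existence arguments are known in narrower settings. Exhaustion by finite subgraphs is classical for $p=2$, see e.g.~\cite{Web10}, and Andreucci and Tedeev~\cite{AndTed20} sketch an existence proof for $p>2$ and nonnegative data. Closest to our approach is~\cite[\S~2.1]{SurZha26}, where S\"urig and Zhao treat a doubly nonlinear equation. They solve it on balls by Peano's theorem, obtain $\ell^q$-bounds by testing with powers of the solution, and pass to the limit node by node, using equicontinuity and a diagonal argument. In their setting there is no forcing term, each node has finitely many neighbours, and $d$ is the weighted degree, assumed to be bounded away from zero. Their solutions satisfy the equation at each node, a notion which does not tell Neumann from Dirichlet conditions.

Our aim is to derive all parts of Mugnolo's theorem from one observation: if a bounded sequence in the energy space converges at every node, then the associated currents converge on every edge, and hence \emph{weakly}. Thus the nonlinear term passes to the limit against every test function of finite energy, and this is all that the conditions at infinity ask for. The proof then runs on Peano's theorem, one energy estimate, weak compactness in a Hilbert space and dominated convergence. The Galerkin scheme and its energy estimate are classical~\cite{Lio69,ChiFas10}. So is the idea of letting weak continuity replace monotonicity arguments, cf.~\cite{Fra94} for stationary problems, and the test functions for the $\ell^q$-bounds are essentially those of~\cite{AndTed20,SurZha26}. What we add is the remark that these tools suffice, with no restriction on the graph beyond that in~\cite{Mug13}.

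The setting and the key lemma are presented in Section~\ref{sec:setting}, the theorem and its proof in Section~\ref{sec:main}. Our statement departs from the printed one in three details of the approximation assertions, because the printed version is false there: the initial value cannot always be approximated by its restrictions, the weak $H^1$-convergence is only local in time, and the assertion about the weighted space $c_{0d}(\mV)$ needs a hypothesis. Section~\ref{sec:sharp} contains counterexamples and determines exactly when the printed assertions do hold. The textbook facts we rely on are stated in the Appendix.

\section{The setting and the energy form}\label{sec:setting}

Let $\mG=(\mV,\mE)$ be a finite or countable graph without loops or multiple edges. Each edge $\me$ is given an arbitrary orientation, with endpoints $\me_+,\me_-$, and for $u:\mV\to\R$ we put
\[
\IT u(\me):=u(\me_+)-u(\me_-).
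\]
If $\me$ joins $\mv$ and $\mw$ we write $\mv\sim\mw$ and $a(\mv,\mw):=a(\me)$.

\begin{assum}\label{standing}
We fix $p\in(1,\infty)$ and weights $a:\mE\to(0,\infty)$, $d:\mV\to(0,\infty)$ with
\[
\sum_{\mw\sim\mv}a(\mv,\mw)<\infty\qquad\hbox{for all }\mv\in\mV.
\]
\end{assum}

This is the setting of~\cite{Mug13}, whose further weights $\mu,\nu$ are comparable with $a,d$ and will not be needed. The graph may be disconnected, and a node may have infinitely many neighbours.

For $q<\infty$ we denote by $\ell^q_d(\mV)$ and $\ell^q_a(\mE)$ the Lebesgue spaces of the measures $d$ and $a$, while $\ell^\infty(\mV)$ carries the plain supremum norm. As in~\cite{Mug13}, $c_{0d}(\mV)$ consists of those $u$ for which $du$ vanishes at infinity, and is normed by $\sup_\mV d|u|$. We write $H:=\ell^2_d(\mV)$, with inner product $(\cdot|\cdot)$ and norm $\|\cdot\|$, and
\[
W:=w^{1,p,2}_{a,d}(\mV):=\{u\in H:\IT u\in\ell^p_a(\mE)\},\qquad \|u\|_W:=\|u\|+\|\IT u\|_{\ell^p_a}.
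\]
The map $u\mapsto(u,\IT u)$ identifies $W$ with a closed subspace of $H\times\ell^p_a(\mE)$, so $W$ and its closed subspaces are separable and reflexive. By Assumptions~\ref{standing}, $W$ contains the space $c_{00}(\mV)$ of finitely supported functions. The closure of the latter in $W$ is denoted by $W_0:=\mathring w^{1,p,2}_{a,d}(\mV)$.

For $r\in(1,\infty)$ let $\sigma_r(s):=|s|^{r-1}\operatorname{sign}s$. The energy and the energy form are
\[
\Efun(u):=\frac1p\|\IT u\|^p_{\ell^p_a},\qquad
\fa(u,h):=\sum_{\me\in\mE}a(\me)\,\sigma_p\big(\IT u(\me)\big)\,\IT h(\me),\qquad u,h\in W.
\]
H\"older's inequality and the monotonicity of $\sigma_p$ give
\begin{equation}\label{eq:form}
|\fa(u,h)|\le\|u\|_W^{p-1}\|h\|_W,\qquad \fa(u,u-v)-\fa(v,u-v)\ge0.
\end{equation}
Moreover, $\fa(u,h)$ is the derivative of $s\mapsto\Efun(u+sh)$ at $0$: for $|s|\le1$ the differentiated series is dominated by $\sum_\mE a\,(|\IT u|+|\IT h|)^p$.

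The next lemma is where discreteness is exploited.

\begin{lemma}\label{lem:weak}
Let $X$ be a closed subspace of $W$, and let $(u_n)$ be a bounded sequence in $X$ that converges pointwise to a function $u$. Then $u\in X$, $u_n\rightharpoonup u$ in $X$, and
\[
\fa(u_n,h)\to\fa(u,h)\qquad\hbox{for all }h\in W.
\]
\end{lemma}

\begin{proof}
The sequences $(u_n)$, $(\IT u_n)$ and $(\sigma_p(\IT u_n))$ converge pointwise to $u$, $\IT u$ and $\sigma_p(\IT u)$. They are bounded in $H$, $\ell^p_a(\mE)$ and $\ell^{p'}_a(\mE)$, respectively, and hence converge weakly there, by Lemma~\ref{lem:seq}. The first two limits say that $u_n\rightharpoonup u$ in $W$, and $u\in X$ because closed subspaces are weakly closed. The third one, paired with $\IT h$, is the last assertion.
\end{proof}

\begin{rem}
Weak convergence in $H$ implies pointwise convergence, as $d(\mv)u(\mv)=(u|\delta_\mv)$. Hence $u\mapsto\fa(u,\cdot)$ is weakly sequentially continuous from $W$ to $W'$. On a Euclidean domain this fails for $p\ne2$, since gradients can oscillate; that is the reason for Minty's trick in~\cite{Lio69}.
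\end{rem}

\section{Well-posedness and approximation}\label{sec:main}

Let $T>0$ and $f\in L^2(0,T;H)$. We always extend $f$ by zero to $\R_+:=[0,\infty)$.

\begin{defi}\label{defi:sol}
Let $X$ be a closed subspace of $W$. An \emph{$X$-solution} on an interval $I\subset\R_+$ is a function $u\in H^1_{\rm loc}(I;H)$ such that, for a.e.\ $t\in I$, $u(t)\in X$ and
\begin{equation}\label{eq:weak}
(\dot u(t)|h)+\fa(u(t),h)=(f(t)|h)\qquad\hbox{for all }h\in X.
\end{equation}
\end{defi}

This covers the three problems considered in~\cite{Mug13}. The Neumann operator is defined there by declaring that $\Lfun^N_pu=g$ if $u\in W$, $g\in H$ and $\fa(u,h)=(g|h)$ for all $h\in W$. The Dirichlet operator $\Lfun^D_p$ is defined in the same way with $W_0$ in place of $W$. Thus a \emph{solution} of
\begin{equation}\tag{HE$^N_p$}\label{HEN}
\dot\varphi=-\Lfun^N_p\varphi+f\quad\hbox{a.e.\ in }[0,T],\qquad\varphi(0)=f_0,
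\end{equation}
or of
\begin{equation}\tag{HE$^D_p$}\label{HED}
\dot\varphi=-\Lfun^D_p\varphi+f\quad\hbox{a.e.\ in }[0,T],\qquad\varphi(0)=f_0,
\end{equation}
in the sense of~\cite{Mug13} is precisely an $X$-solution of class $H^1(0,T;H)\cap L^\infty(0,T;X)$ with initial value $f_0$, where $X=W$ or $X=W_0$, respectively.

An \emph{exhaustion} is an increasing sequence of finite sets $\mV_n$ with union $\mV$. Let $\R^{\mV_n}$ be the space of functions on $\mV$ that vanish outside $\mV_n$. For $u\in\R^{\mV_n}$ and $\mv\in\mV_n$ the operator of the $n$-th induced subgraph is
\[
\Lfun^{(n)}_pu(\mv):=\frac1{d(\mv)}\Bigg(\sum_{\substack{\mw\in\mV_n\\ \mw\sim\mv}}a(\mv,\mw)\sigma_p\big(u(\mv)-u(\mw)\big)+\sigma_p\big(u(\mv)\big)\sum_{\substack{\mw\notin\mV_n\\ \mw\sim\mv}}a(\mv,\mw)\Bigg),
\]
which equals $\fa(u,\delta_\mv)/d(\mv)$. Hence, for $y_n\in\R^{\mV_n}$, the solutions of the finite system
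\begin{equation}\tag{HE$^{(n)}_p$}\label{HEn}
\dot\varphi_n=-\Lfun^{(n)}_p\varphi_n+f\ \hbox{ on }\mV_n,\qquad\varphi_n=0\ \hbox{ on }\mV\setminus\mV_n,\qquad\varphi_n(0)=y_n,
\end{equation}
are the $\R^{\mV_n}$-solutions with initial value $y_n$. We say that $(y_n)$ \emph{approximates} $f_0\in H$ if
\[
y_n\in\R^{\mV_n},\qquad|y_n|\le|f_0|,\qquad\|y_n-f_0\|\to0.
\]
The restrictions $y_n=\mathbf 1_{\mV_n}f_0$, which are the choice made in~\cite{Mug13}, are an example.

\begin{theo}\label{thm:main}
Let $p\in(1,\infty)$, $T>0$ and $f\in L^2(0,T;H)$.
\begin{enumerate}[(1)]
\item Problem~\eqref{HEN} has exactly one solution for each $f_0\in W$.
\item Problem~\eqref{HED} has exactly one solution for each $f_0\in W_0$.
\item For $f=0$, each of the two problems is governed by a $C_0$-semigroup of nonlinear contractions on $H$.
\end{enumerate}
These solutions extend uniquely to $\R_+$, and~\eqref{HEn} is uniquely solvable on $\R_+$. Let now $f_0\in W_0$, let $\varphi$ solve~\eqref{HED}, and let $(\mV_n)$ be any exhaustion.
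\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item There is a sequence $(y_n)$ that approximates $f_0$ and satisfies $\sup_n\Efun(y_n)<\infty$. For every such sequence, the solutions $\varphi_n$ of~\eqref{HEn} converge to $\varphi$ weakly in $H^1(0,\tau;H)$ for all $\tau<\infty$ and weakly$^*$ in $L^\infty(\R_+;W_0)$. Moreover, $\dot\varphi_n\rightharpoonup\dot\varphi$ in $L^2(\R_+;H)$.
\item Let $f=0$ and let $(y_n)$ be any sequence that approximates $f_0$. If $f_0\in\ell^q_d(\mV)$ for some $q\in[1,\infty)$, then $\varphi_n\to\varphi$ weakly$^*$ in $L^\infty(\R_+;\ell^q_d(\mV))$. The same holds with $\ell^\infty(\mV)$ in place of $\ell^q_d(\mV)$. It also holds with $c_{0d}(\mV)$, provided that $d$ is bounded or $f_0\in\ell^1_d(\mV)$.
\end{enumerate}
\end{theo}

The meaning of weak$^*$ convergence is recalled in the Appendix. We prepare the proof in three steps: uniqueness, existence in finite dimension, and passage to the limit.

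\begin{lemma}\label{lem:contr}
If $u,v$ are $X$-solutions on an interval, with the same $f$, then $\|u-v\|$ is nonincreasing there.
\end{lemma}

\begin{proof}
Subtract the equations and take $h=u(t)-v(t)$. By~\eqref{eq:form},
\[
\frac12\frac{d}{dt}\|u-v\|^2=-\fa(u,u-v)+\fa(v,u-v)\le0\qquad\hbox{a.e.}\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ode}
Let $Y\subset W$ be a finite dimensional subspace and $y\in Y$. There is a $Y$-solution $u$ on $\R_+$ with $u(0)=y$. With $M^2:=2\Efun(y)+\int_0^T\|f\|^2$, it satisfies
\begin{equation}\label{eq:energy}
\int_0^t\|\dot u\|^2+2\Efun(u(t))\le M^2,\qquad\|u(t)\|\le\|y\|+M\sqrt T,\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Define $B:Y\to Y$ by $(Bu|h)=\fa(u,h)$ for $h\in Y$. This is the gradient of $\Efun_{|Y}$, and it is continuous by Lemma~\ref{lem:weak}. We have to solve $\dot u=-Bu+Pf$, where $P$ is the orthogonal projection of $H$ onto $Y$. With $F(t):=\int_0^tPf$ and $v:=u-F$, the equation becomes $\dot v=-B(v+F(t))$, whose right-hand side is continuous. Theorem~\ref{thm:peano} gives a solution on some $[0,t^*)$, which is unbounded if $t^*<\infty$. Taking $h=\dot u(t)$ in~\eqref{eq:weak} we find
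\[
\|\dot u\|^2+\frac{d}{dt}\Efun(u)=(f|\dot u)\le\frac12\|f\|^2+\frac12\|\dot u\|^2\qquad\hbox{a.e.}
\]
Integration yields the first estimate on $[0,t^*)$, and then $\|u(t)\|\le\|y\|+M\sqrt t$ by the Cauchy--Schwarz inequality. Thus $t^*=\infty$. On $[T,\infty)$ the zero function is a $Y$-solution, so $\|u\|$ is nonincreasing there by Lemma~\ref{lem:contr}.
\end{proof}

\begin{prop}\label{prop:limit}
Let $X$ be a closed subspace of $W$, and let $X_1\subset X_2\subset\dots$ be finite dimensional subspaces of $X$ with dense union. Let $y_n\in X_n$ be bounded in $W$ and converge in $H$ to $f_0$, and let $u_n$ be the $X_n$-solution with $u_n(0)=y_n$. Then there is an $X$-solution $u\in L^\infty(\R_+;X)$ with $u(0)=f_0$, and
\begin{equation}\label{eq:limit}
\dot u_n\rightharpoonup\dot u\ \hbox{ in }L^2(\R_+;H),\qquad u_n(t)\rightharpoonup u(t)\ \hbox{ in }X\ \hbox{ for every }t\ge0.
\end{equation}
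\end{prop}

\begin{proof}
By~\eqref{eq:energy}, $(\dot u_n)$ is bounded in $L^2(\R_+;H)$ and $\|u_n(t)\|_W\le C$ for all $n$ and $t$. Pass to a subsequence with $\dot u_n\rightharpoonup g$ in $L^2(\R_+;H)$, and put $u(t):=f_0+\int_0^tg$. For every $t$,
\[
u_n(t)=y_n+\int_0^t\dot u_n\rightharpoonup u(t)\qquad\hbox{in }H,
\]
and hence pointwise on $\mV$. By Lemma~\ref{lem:weak}, $u(t)\in X$ and $u_n(t)\rightharpoonup u(t)$ in $X$. In particular $\|u(t)\|_W\le C$, and $u$ is weakly measurable with values in the separable space $X$, so that $u\in L^\infty(\R_+;X)$.

For $h\in X_m$ and $n\ge m$ we have
\[
(u_n(t)-y_n|h)+\int_0^t\fa(u_n(s),h)\,ds=\int_0^t(f(s)|h)\,ds.
\]
The integrand on the left is bounded by $C^{p-1}\|h\|_W$ and, by Lemma~\ref{lem:weak}, tends to $\fa(u(s),h)$ for every $s$. So the same identity holds with $u,f_0$ in place of $u_n,y_n$. Differentiate it for countably many $h$ spanning $\bigcup_mX_m$. This gives the equality in~\eqref{eq:weak} for these $h$ and all $t$ outside one null set. Both sides are linear and continuous in $h\in X$, so $u$ is an $X$-solution.

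By Lemma~\ref{lem:contr}, $u$ does not depend on the subsequence. Hence~\eqref{eq:limit} holds for the whole sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All uniqueness assertions are contained in Lemma~\ref{lem:contr}, and~\eqref{HEn} is solvable by Lemma~\ref{lem:ode}.

(1), (2) Let $X=W$ or $X=W_0$. Choose a dense sequence $h_1=f_0,h_2,\dots$ in $X$, and apply Proposition~\ref{prop:limit} with $X_n:=\operatorname{span}\{h_1,\dots,h_n\}$ and $y_n:=f_0$.

(3) For $f_0\in X$ let $S(t)f_0\in X$ be the value of the solution at time $t$. By Lemma~\ref{lem:contr}, the maps $S(t)$ obey the semigroup law and are contractive for the norm of $H$. Since $X\supset c_{00}(\mV)$ is dense in $H$, they extend to a semigroup of contractions on $H$. Each of its orbits is a uniform limit of continuous orbits, hence continuous.

(4) The spaces $X_n:=\R^{\mV_n}$ have union $c_{00}(\mV)$, so there are $z_n\in X_n$ with $z_n\to f_0$ in $W$. Let $y_n(\mv)$ be the median of $0$, $f_0(\mv)$ and $z_n(\mv)$. The median of three numbers lies between any two of them, whence
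\[
|y_n|\le|z_n|,\qquad|y_n|\le|f_0|,\qquad|y_n-f_0|\le|z_n-f_0|.
\]
So $(y_n)$ approximates $f_0$. If each of three numbers moves by at most $\varepsilon$, so does their median. Therefore $|\IT y_n|\le\max\{|\IT f_0|,|\IT z_n|\}$, and $\Efun(y_n)\le\Efun(f_0)+\Efun(z_n)$ is bounded.

For any approximating sequence of bounded energy, Proposition~\ref{prop:limit} with $X=W_0$ gives~\eqref{eq:limit} for $\varphi_n$ and $\varphi$. As $\|\varphi_n(t)\|_W$ is uniformly bounded, dominated convergence in $t$ yields $\varphi_n\to\varphi$ weakly$^*$ in $L^\infty(\R_+;W_0)$ and weakly in $L^2(0,\tau;H)$. Together with $\dot\varphi_n\rightharpoonup\dot\varphi$, this proves (4).

(5) Let $(y_n)$ approximate $f_0$, and let $\tilde\varphi_n$ be the solutions for a sequence $(\tilde y_n)$ as in (4). By Lemma~\ref{lem:contr}, $\|\varphi_n(t)-\tilde\varphi_n(t)\|\le\|y_n-\tilde y_n\|\to0$. Hence, whatever $f$ is,
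\begin{equation}\label{eq:pointwise}
\sup_{n,t}\|\varphi_n(t)\|<\infty\qquad\hbox{and}\qquad\varphi_n(t,\mv)\to\varphi(t,\mv)\quad\hbox{for all }t\ge0,\ \mv\in\mV.
\end{equation}
Let now $f=0$ and $1<q<\infty$. We may take $h=\sigma_q(\varphi_n(t))\in\R^{\mV_n}$ in~\eqref{eq:weak}. Since $\sigma_q$ is increasing, $\IT h$ and $\IT\varphi_n(t)$ have the same sign on each edge, so
\[
\frac1q\frac{d}{dt}\|\varphi_n\|^q_{\ell^q_d}=-\fa\big(\varphi_n,\sigma_q(\varphi_n)\big)\le0.
\]
Thus $\|\varphi_n(t)\|_{\ell^q_d}\le\|y_n\|_{\ell^q_d}$. Both norms involve only the finite set $\mV_n$, so letting $q\to1$ and $q\to\infty$ we get the same inequality in $\ell^1_d(\mV)$ and $\ell^\infty(\mV)$. As $|y_n|\le|f_0|$, the functions $\varphi_n(t)$ are bounded, uniformly in $n$ and $t$, in each of these spaces that contains $f_0$. By~\eqref{eq:pointwise} and Lemma~\ref{lem:seq} they converge weakly$^*$ there to $\varphi(t)$, for every $t$. Dominated convergence in $t$ gives the claim.

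Finally, $\ell^1_d(\mV)$ embeds continuously into $c_{0d}(\mV)$. So does $H$ if $d$ is bounded, because $d|u|\le(\sup d)^{1/2}(du^2)^{1/2}$. Under either hypothesis, $\varphi_n(t)$ and $\varphi(t)$ are therefore uniformly bounded in $c_{0d}(\mV)$. We conclude as before, applying Lemma~\ref{lem:seq} with $q=\infty$ to $d\varphi_n(t)$.
\end{proof}

\section{Necessity of the amendments}\label{sec:sharp}

Assertions (1)--(3) of Theorem~\ref{thm:main} are those of~\cite[Thm.~3.4]{Mug13}. Assertions (4) and (5) go further in that the exhaustion is arbitrary and $q$ is not confined to $[1,2)$. We now discuss the three points in which they say less than the printed text. Nothing in this section is used in the proof above.

\subsection{The initial values}
In~\cite{Mug13}, and again in~\cite{HuaMug15}, the convergence in (4) is claimed for $y_n=\mathbf 1_{\mV_n}f_0$ and a suitable exhaustion. The abstract theorem invoked for it requires $y_n\to f_0$ in $W$, which restrictions need not satisfy. What is true for them is the following.

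\begin{prop}\label{prop:restr}
Let $f_0\in W_0$, let $(\mV_n)$ be an exhaustion, and let $y_n=\mathbf 1_{\mV_n}f_0$.
\begin{enumerate}[(1)]
\item The convergences in Theorem~\ref{thm:main}.(4) hold if and only if $\sup_n\Efun(y_n)<\infty$.
\item They always hold if the initial time $0$ is replaced by any $\delta>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Sufficiency is part of the theorem. Conversely, a weakly$^*$ convergent sequence in $L^\infty(\R_+;W_0)$ is bounded. Each $\varphi_n$ is continuous with values in a finite dimensional space, so the bound applies to $\varphi_n(0)=y_n$.

(2) Taking $h=\varphi_n(t)$ in~\eqref{eq:weak} gives
\[
p\int_0^\delta\Efun(\varphi_n)\le\frac12\|y_n\|^2+\int_0^\delta(f|\varphi_n),
\]
which is bounded by~\eqref{eq:pointwise}. So there are $t_n\in[0,\delta]$ with $\sup_n\Efun(\varphi_n(t_n))<\infty$. Starting~\eqref{eq:energy} at time $t_n$, we see that $\varphi_n(t)$ is uniformly bounded in $W$ for $t\ge\delta$ and that $(\dot\varphi_n)$ is bounded in $L^2(\delta,\infty;H)$. By~\eqref{eq:pointwise} and Lemma~\ref{lem:weak}, $\varphi_n(t)\rightharpoonup\varphi(t)$ in $W_0$ for each $t\ge\delta$. Hence $\dot\varphi$ is the only weak cluster point of $(\dot\varphi_n)$, and dominated convergence finishes the proof.
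\end{proof}

\begin{exa}
The condition in Proposition~\ref{prop:restr}.(1) can fail for \emph{every} exhaustion. On the path $\mV=\{1,2,\dots\}$ let
\[
d\equiv1,\qquad a(k,k+1):=k^{(3p-1)/2},\qquad f_0(k):=\frac1k.
\]
Then $f_0\in H$ and $p\Efun(f_0)\le\sum_kk^{-(p+1)/2}<\infty$. The functions $\min\{f_0,1/m\}$ tend to $0$ in $W$ as $m\to\infty$, since they and their differences tend to $0$ pointwise and are dominated by $f_0$ and $|\IT f_0|$. As $f_0-\min\{f_0,1/m\}$ has finite support, $f_0\in W_0$. But if $m_n:=\max\mV_n$, the edge $(m_n,m_n+1)$ alone gives
\[
p\Efun(\mathbf 1_{\mV_n}f_0)\ge m_n^{(p-1)/2}\to\infty.
\]
\end{exa}

\subsection{The time interval}
The printed statement has weak convergence in $H^1(0,\infty;H)$, whereas its proof is carried out on $(0,T)$. On a finite graph with $f=0$ and $f_0\equiv1$ one has $\varphi\equiv1$, which is not in $L^2(\R_+;H)$. The printed convergence holds exactly when $(\varphi_n)$ is bounded in $H^1(0,\infty;H)$, for then~\eqref{eq:pointwise} identifies every weak cluster point as $\varphi$.

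\subsection{The space $c_{0d}(\mV)$}
In~\cite{Mug13} the convergence in $L^\infty(\R_+;c_{0d}(\mV))$ is claimed for all $f_0\in W_0\cap c_{0d}(\mV)$. Our proof of (5) shows that it holds whenever $\varphi$ belongs to this space and $(\varphi_n)$ is bounded in it, and both conditions are necessary. They are not automatic: the flow does not increase $\sup|u|$, but it may increase $\sup d|u|$.

\begin{exa}
Let $p=2$, $f=0$ and $a\equiv1$. Let $\mG$ be the disjoint union of stars $\mG_k$, $k\ge1$, where $\mG_k$ has $8^k$ leaves of weight $d=1$ and a centre $\mv_k$ of weight $d=8^k$. Let $f_0=4^{-k}$ on the leaves of $\mG_k$ and $f_0(\mv_k)=0$. Then $f_0\in c_{0d}(\mV)$. The star $\mG_k$ contributes $2^{-k}$ to both $\|f_0\|^2$ and $2\Efun(f_0)$, so $f_0\in W_0$. On each star $\varphi$ solves a finite linear system, and its solution equals $4^{-k}(1+e^{-2t})/2$ on the leaves and $4^{-k}(1-e^{-2t})/2$ at the centre. Therefore
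\[
d(\mv_k)\varphi(t,\mv_k)=2^{k-1}(1-e^{-2t}),
\]
which is unbounded in $k$. Thus $\varphi(t)\notin c_{0d}(\mV)$ for all $t>0$.
\end{exa}

\section{Appendix: The standard tools}

Besides weak sequential compactness of bounded sets in Hilbert spaces and weak closedness of closed subspaces, we have used the following facts. The first is Peano's theorem together with the continuation principle, see~\cite[Chapt.~II, Thms.~2.1 and~3.1]{Har64}.

\begin{theo}\label{thm:peano}
Let $Y$ be a finite dimensional normed space, $\Phi:\R_+\times Y\to Y$ continuous and $y\in Y$. Then $\dot v=\Phi(t,v)$, $v(0)=y$, has a $C^1$-solution on an interval $[0,t^*)$ such that either $t^*=\infty$ or $v$ is unbounded.
\end{theo}

For a countable set $S$ with a weight $m>0$ and $q\in[1,\infty]$, let $\ell^q_m(S)$ be the Lebesgue space of the measure $m$; for $q=\infty$ it carries the plain supremum norm. Under the pairing $\langle g,z\rangle=\sum_Smgz$ it is the dual of the closure $Z$ of $c_{00}(S)$ in $\ell^{q'}_m(S)$. For $1<q<\infty$, weak$^*$ convergence is then the same as weak convergence.

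\begin{lemma}\label{lem:seq}
If $(g_n)$ is bounded in $\ell^q_m(S)$ and converges pointwise to $g$, then $g\in\ell^q_m(S)$ and $g_n\to g$ weakly$^*$.
\end{lemma}

\begin{proof}
The norm bound passes to $g$, by Fatou's lemma if $q<\infty$. Clearly $\langle g_n-g,z\rangle\to0$ for $z\in c_{00}(S)$, and this extends to $z\in Z$ by boundedness and density.
\end{proof}

If $Z$ is a separable Banach space, \emph{weak$^*$ convergence} $u_n\to u$ in $L^\infty(\R_+;Z')$ means that
\[
\int_0^\infty\langle u_n(t)-u(t),\psi(t)\rangle\,dt\to0\qquad\hbox{for all }\psi\in L^1(\R_+;Z).
\]
For $W_0$ one takes $Z=W_0'$. For $c_{0d}(\mV)$, which is in general not a dual space, we test with all $\psi\in L^1(\R_+;c_{0d}(\mV)')$; the functionals on $c_{0d}(\mV)$ are the maps $u\mapsto\sum_\mV duz$ with $\sum_\mV|z|<\infty$. Functions with values in $\ell^\infty(\mV)$ are only required to be weakly$^*$ measurable. All other target spaces are separable, so that weak and strong measurability agree by Pettis' theorem~\cite[Chapt.~II, \S~1]{DieUhl77}.

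\end{document}
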